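\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{definition}[thm]{Definition}

\newcommand{\K}{\mathcal{K}}
\newcommand{\h}{\mathrm{ht}}
\newcommand{\cf}{\mathrm{cf}}
\newcommand{\res}{\upharpoonright}

\begin{document}

\title{A dichotomy for club isomorphisms of Aronszajn trees}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
	We prove in \textsf{ZFC} that the number of normal Aronszajn trees up to club isomorphism
	is either $1$ or $2^{\omega_1}$.
	The first alternative holds as soon as any two such trees have club isomorphic cones,
	and also as soon as mutual club embeddability implies club isomorphism.
	The same is true of special trees and of Aronszajn trees with no Suslin subtree,
	and the dichotomy extends to every regular uncountable cardinal which carries an Aronszajn tree.
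\end{abstract}

\maketitle

\section{Introduction}

Gaifman-Specker \cite{GS} showed that there are $2^{\omega_1}$ many isomorphism types of
normal Aronszajn trees.
Abraham-Shelah \cite{AS} found that the situation changes if isomorphisms are only
required to exist on a club of levels.
Under the proper forcing axiom there is just one type, while if
$2^\omega < 2^{\omega_1}$ there are $2^{\omega_1}$ many, even among the special trees.
Later work has produced further examples at both extremes.
Krueger \cite{K2} obtained a model with a Suslin tree in which the normal Aronszajn trees
with no Suslin subtree form a single type, and in \cite{K1} he obtained a model
in which the countably closed normal $\omega_2$-Aronszajn trees form a single type.
See also \cite{MT} and \cite{Y}.
Large families of trees which are not club isomorphic are constructed under
additional hypotheses or by forcing in \cite{CK} and \cite{P}.

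These results leave open whether there is anything between the two extremes.
When uniqueness fails, as it must in the presence of a Suslin tree, one might still hope
for a model in which the Aronszajn trees are classified by a short list.
We prove that no such model exists.
If two normal Aronszajn trees fail to be club isomorphic, then there are $2^{\omega_1}$ many types.
In fact, there is then a family of trees, any two of which embed into each other on a club,
whose types correspond exactly to the sets of countable ordinals modulo the nonstationary ideal.
Thus the hypothesis $2^\omega < 2^{\omega_1}$ in the count of Abraham-Shelah can be replaced
by the weakest one possible.

The theorem applies separately to the special trees and to the class of trees studied in \cite{K2}.
It also applies at every regular uncountable cardinal, and to the closed trees of \cite{K1}.
The full statement is Theorem 4.2.

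The main step is a passage from local to global isomorphism.
We fix a homogeneous tree $B$ and show that if some tree is not club isomorphic to $B$,
then there is a tree \emph{no cone} of which is club isomorphic to $B$.
The new tree is obtained by repeatedly substituting the given tree for those of its
own cones which are club isomorphic to $B$.
It follows that the uniqueness property of Abraham-Shelah is equivalent to the statement that
any two normal Aronszajn trees have club isomorphic cones.
With two kinds of cones available which can always be told apart,
we then code stationary sets.
Coding a stationary set by the levels at which limits are inserted is a classical device
(see \cite{B}), as is making a tree homogeneous by splicing its nodes together.
The substitution argument is similar in spirit to Pe{\l}czy\'{n}ski's decomposition method
for Banach spaces \cite{PEL}.

\section{Preliminaries}

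This section fixes our conventions and proves two lemmas about trees which are
assembled from pieces.

Throughout, $\theta < \kappa$ are infinite regular cardinals such that
$|\alpha|^{<\theta} < \kappa$ for all $\alpha < \kappa$.
For $\theta = \omega$ this holds for every regular uncountable $\kappa$.
The classical case is $\theta = \omega$ and $\kappa = \omega_1$,
where ``fewer than $\theta$'' means finitely many and ``fewer than $\kappa$'' means countably many.

By a \emph{tree} we mean a nonempty set $T$ of sequences of length less than $\kappa$,
closed under initial segments and ordered by extension, such that each level $T_\alpha$
has size less than $\kappa$ and each node has an extension on every higher level below $\kappa$.
We write $\h(x)$ for the length of $x$, and $T \res C$ for the set of nodes with height in $C$.
A tree is \emph{normal} if every node has at least two immediate successors.
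Every abstract normal $\kappa$-tree (one with a root, splitting at every node,
extensions to all levels, and unique limits) is isomorphic to a normal tree in this sense.
A tree is \emph{$\theta$-complete} if it contains the union of each of its chains of
size less than $\theta$.
Every tree is $\omega$-complete.

For $x \in T$, the \emph{cone} $T_x$ is the tree of all nodes comparable with $x$.
If $x$ and $y$ are sequences and $\h(x) \le \h(y)$, let
$$
x * y := x \cup \big(y \res [\h(x),\h(y))\big)
$$
be the result of overwriting the beginning of $y$ by $x$.
If $\Sigma \subseteq T$ is downwards closed, then $\partial \Sigma$ denotes the set of minimal
elements of $T \setminus \Sigma$.
Elements of $\partial \Sigma$ may have limit height.

An \emph{embedding} of a subset of a tree into a tree is a height preserving map $e$
such that $x \le y$ iff $e(x) \le e(y)$.
We say that $T$ \emph{club embeds} into $U$ if $T \res C$ embeds into $U$ for some
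club $C \subseteq \kappa$.
We say that $T$ and $U$ are \emph{club isomorphic}, and write $T \approx U$, if
$T \res C$ and $U \res C$ are isomorphic for some club $C$.
Such an isomorphism $f$ preserves heights, so it restricts to any smaller club, and
$T_x \approx U_{f(x)}$ for all $x \in T \res C$.

A tree is \emph{Aronszajn} if it has no chain of size $\kappa$.
A \emph{Suslin subtree} is a subset of size $\kappa$ with no chain or antichain of size $\kappa$.
A map $r$ from a subset of $T$ into $T$ is \emph{regressive} if $r(x) < x$ for all $x$ in its domain.
A tree is \emph{special} if there is a regressive map on its nonroot nodes, each fiber of which is a
union of fewer than $\kappa$ antichains.
For $\kappa = \mu^+$ this is equivalent to being a union of $\mu$ antichains, by a theorem of
Todorcevic \cite{T}.

For the rest of the article, $\Phi$ denotes any one of the following three properties:
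\begin{itemize}
	\item being Aronszajn;
	\item being Aronszajn and having no Suslin subtree;
	\item being special.
\end{itemize}
Let $\K$ be the class of normal $\theta$-complete trees with property $\Phi$.

\begin{lemma}
	Let $W$ be a tree and let $N \subseteq W$ contain the root.
	Assume that every node has fewer than $\theta$ predecessors in $N$.
	Assume also that there is a regressive map $r$ on $W \setminus N$, each fiber of which
	is partitioned into fewer than $\kappa$ pieces, where each piece embeds into a
	tree with property $\Phi$.
	Then $W$ has property $\Phi$.
\end{lemma}

\begin{proof}
	Sorting the nodes of $N$ by the order type of their predecessors in $N$,
	we see that $N$ is a union of $\theta$ antichains.

	Consider a downwards closed set $Z \subseteq W$ of size $\kappa$ with no antichain of size $\kappa$.
	We claim that some piece meets $Z$ in a set of size $\kappa$.
	If not, then $Z \cap N$ and each set $Z \cap r^{-1}(x)$ are bounded in height.
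	So we can find $\delta < \kappa$ which is greater than the heights of the nodes in $Z \cap N$,
	and greater than the heights of the nodes in $Z \cap r^{-1}(x)$ whenever $\h(x) < \delta$.
	But $Z$ has a node of height $\delta$, and it lies in one of these sets.
	This proves the claim.

	The claim applies to the downwards closure $Z$ of a chain of size $\kappa$ or of a Suslin subtree.
	In the first case some piece contains a chain of size $\kappa$.
	In the second, some piece contains a set of size $\kappa$ with no antichain of size $\kappa$,
	and hence a chain of size $\kappa$ or a Suslin subtree.
	This settles the first two choices of $\Phi$.

	Finally, suppose that each piece $P$ has an embedding $e_P$ into a tree $X_P$ which is
	special, as witnessed by $r_P$.
	Let $r'$ send the nonroot nodes of $N$ to the root, and for $w$ in a piece $P$ let
	$$
	r'(w) := w \res \max \{ \h(r(w)), \h(r_P(e_P(w))) \}.
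	$$
	Fix $y \in W$.
	As $w$ ranges over the nodes outside $N$ with $r'(w) = y$, there are fewer than $\kappa$
	possibilities for $r(w)$, for the piece $P$ containing $w$, and for $r_P(e_P(w))$.
	The nodes which share these three values embed into a single fiber of $r_P$.
	Hence $r'$ witnesses that $W$ is special.
\end{proof}

\begin{lemma}
	Let $T$ and $U$ be trees.
	Each of the following implies that $T \approx U$.
	\begin{enumerate}
		\item For some $\alpha$ there is a bijection $\varphi : T_\alpha \to U_\alpha$ such that
		$T_x \approx U_{\varphi(x)}$ for all $x \in T_\alpha$.
		\item There are downwards closed sets $\Sigma \subseteq T$ and $\Sigma' \subseteq U$ and an
		isomorphism $\varphi : \Sigma \cup \partial \Sigma \to \Sigma' \cup \partial \Sigma'$ such that
		$\varphi[\Sigma] = \Sigma'$ and $T_x \approx U_{\varphi(x)}$ for all $x \in \partial \Sigma$.
	\end{enumerate}
\end{lemma}

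\begin{proof}
	For each relevant $x$, fix a club $C_x$ and an isomorphism
	$f_x : T_x \res C_x \to U_{\varphi(x)} \res C_x$.
	For (1), take the union of the maps $f_x$ on the levels in $\bigcap_x C_x \setminus \alpha$.

	For (2), let $C$ be the set of $\delta$ which belong to $C_x$ for all $x \in \partial \Sigma$
	of height less than $\delta$.
	The levels of $T$ have size less than $\kappa$, so $C$ is a diagonal intersection of clubs.
	Every $y \in T \res C$ either belongs to $\Sigma \cup \partial \Sigma$ or lies strictly above a
	unique $x \in \partial \Sigma$.
	Let $f(y) := \varphi(y)$ in the first case.
	In the second case $\h(y) \in C_x$, and we let $f(y) := f_x(y)$, which lies strictly above $\varphi(x)$.
	The nodes of $U \res C$ fall into the corresponding cases, so $f$ is a bijection onto $U \res C$.
	It preserves the order in both directions because $\varphi$ and the maps $f_x$ do.
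\end{proof}

\section{Omitting a Homogeneous Tree}

In this section we enlarge an arbitrary tree to a homogeneous one.
We then prove that if this tree is not the only member of $\K$ up to club isomorphism,
then some member of $\K$ omits it as a cone.

\begin{definition}
	Let $T$ be a tree.
	For $\alpha < \kappa$, level $\alpha$ of $H(T)$ consists of all sequences
	$(u,v) := \langle (u(\xi),v(\xi)) : \xi < \alpha \rangle$ such that:
	\begin{enumerate}
		\item $\alpha$ can be partitioned into fewer than $\theta$ intervals, on each of which
		$u$ agrees with some member of $T_\alpha$;
		\item $v : \alpha \to 2$ takes the value $1$ fewer than $\theta$ times.
	\end{enumerate}
\end{definition}

\begin{lemma}
	Let $T$ be a tree with property $\Phi$ and let $B = H(T)$.
	\begin{enumerate}
		\item $B \in \K$, and $T$ embeds into $B$.
		\item If $x, y \in B$ and $\h(x) \le \h(y)$, then $x * y \in B$.
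		\item For each $\delta < \kappa$ of cofinality $\theta$, there is a sequence $e_\delta \notin B$
		of length $\delta$ whose proper initial segments all belong to $B$.
	\end{enumerate}
\end{lemma}

\begin{proof}
	The set $B$ is closed under initial segments, and (2) is immediate from the definition.
	The map $t \mapsto (t,0)$ embeds $T$ into $B$, so by (2) every node of $B$ has extensions
	on all higher levels.
	The second coordinate provides splitting at every node.
	The levels of $B$ have size less than $\kappa$ by our assumption on cardinal arithmetic,
	and $B$ is $\theta$-complete because $\theta$ is regular.
	For (3), take $(t,v)$, where $t \in T_\delta$ and $v$ is the characteristic function of a
	cofinal subset of $\delta$ of order type $\theta$.

	It remains to verify property $\Phi$.
	Call $w = (u,v) \in B_\alpha$ \emph{settled} if there are $\gamma < \alpha$ and $t \in T_\alpha$
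	such that on the interval $[\gamma,\alpha)$, $u$ agrees with $t$ and $v$ vanishes.
	Let $N$ be the set of nodes which are not settled.
	Given any $w = (u,v) \in B$, fix a partition as in Definition 3.1.
	Let $D$ be the closure of the set consisting of $0$, the left endpoints of the intervals,
	and the ordinals $\xi$ and $\xi+1$ with $v(\xi) = 1$.
	Then $|D| < \theta$.
	If $\beta \le \h(w)$ is not in $D$, then $\gamma = \max(D \cap \beta)$ witnesses that
	$w \res \beta$ is settled.
	So $w$ has fewer than $\theta$ predecessors in $N$.

	For each settled $w$ choose witnesses $\gamma_w$ and $t_w$, and let $r(w) := w \res \gamma_w$.
	Partition each fiber of $r$ according to the value of $t_w \res \gamma_w$.
	On each piece, the map $w \mapsto t_w$ is an embedding into $T$.
	Now apply Lemma 2.1.
\end{proof}

\begin{lemma}
	Let $B = H(T)$, where $T$ has property $\Phi$, and let $X$ be any tree.
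	\begin{enumerate}
		\item $B_w \approx B$ for all $w \in B$.
		\item If there is $\alpha$ such that $X_x \approx B$ for all $x \in X_\alpha$, then $X \approx B$.
		\item If $X \approx B$, then $X_x \approx B$ for all $x \in X$.
	\end{enumerate}
\end{lemma}

\begin{proof}
	By Lemma 3.2(2), cones of $B$ at nodes of the same height are isomorphic.
	So for $\alpha \le \beta$, all nodes of height $\alpha$ have the same number $n(\alpha,\beta)$
	of extensions of height $\beta$.
	We have $|B_\beta| = |B_\alpha| \cdot n(\alpha,\beta)$, and the second coordinate shows that
	$n(\alpha,\beta) \ge |\beta \setminus \alpha|$.

	(1) Let $\alpha = \h(w)$.
	For large enough $\beta$, the cardinal $n(\alpha,\beta)$ is infinite and at least $|B_\alpha|$,
	so it equals $|B_\beta|$.
	Then Lemma 2.2(1) applies to $B_w$ and $B$ at level $\beta$.

	(2) Choose $\beta > \alpha$ such that $|B_\beta|$ is infinite and at least $|X_\alpha|$,
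	and such that $\beta$ belongs to a club witnessing $X_x \approx B$ for each $x \in X_\alpha$.
	Then $|X_\beta| = |X_\alpha| \cdot |B_\beta| = |B_\beta|$.
	By (1), the cones of $X$ and of $B$ at nodes of height $\beta$ are all club isomorphic to $B$.
	So Lemma 2.2(1) applies again.

	(3) Choose $\beta \ge \h(x)$ in a club witnessing $X \approx B$.
	By (1), $X_y \approx B$ for all $y \in X_\beta$.
	Apply (2) to $X_x$.
\end{proof}

We now come to the main step.

\begin{thm}
	Let $B = H(T_0)$, where $T_0$ has property $\Phi$.
	Suppose that there is $T \in \K$ with $T \not\approx B$.
	Then there is $A \in \K$ such that $A_y \not\approx B$ for all $y \in A$.
\end{thm}

\begin{proof}
	Let
	$$
	\Sigma := \{ x \in T : T_x \not\approx B \}.
	$$
	This set contains the root, and it is downwards closed by Lemma 3.3(3).
	By Lemma 3.3(2), each node of $\Sigma$ has extensions in $\Sigma$ on all higher levels.
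	Fix a node $s_\alpha \in \Sigma$ of height $\alpha$ for each $\alpha < \kappa$.

	The tree $A$ will imitate $T$ as long as it stays inside $\Sigma$.
	Whenever it reaches $\partial \Sigma$ at some height $\alpha$, it starts afresh from $s_\alpha$.
	Formally, we define by recursion on height the nodes of $A$, a set $N \subseteq A$ of \emph{fresh} nodes,
	and a height preserving map $\pi : A \to \Sigma$.
	The root belongs to $A$ and is fresh.
	Let $y$ be a sequence of length $\alpha > 0$ whose proper initial segments all belong to $A$,
	and let $N(y)$ be the set of those which are fresh.

	\medskip

	Case 1: $N(y)$ has a largest element $y_0$.
	Let $z := \pi(y_0) * y$, and put $y$ into $A$ iff $z \in T$.
	If $z \in \Sigma$, then $y$ is not fresh and $\pi(y) := z$.
	If $z \in T \setminus \Sigma$, then $y$ is fresh and $\pi(y) := s_\alpha$.

	\medskip

	Case 2: $N(y)$ has no largest element.
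	Put $y$ into $A$ iff $|N(y)| < \theta$.
	If so, then $y$ is fresh and $\pi(y) := s_\alpha$.
	(When $\theta = \omega$, this case adds no nodes.)

	\medskip

	By induction, every node of $A$ has fewer than $\theta$ fresh predecessors.
	By Case 2, the heights of the fresh initial segments of a node form a closed set.

	Consider $y \in A$ and let $x := \pi(y)$.
	Let $y_0$ be the largest fresh node less than or equal to $y$, so that $x = \pi(y_0) * y$.
	Suppose that $y'$ properly extends $y$, its proper initial segments belong to $A$,
	and none of them strictly above $y$ is fresh.
	Then Case 1 applies to $y'$ with this $y_0$, and $\pi(y_0) * y' = x * y'$.
	An induction on height now gives the following description.
	\begin{enumerate}
		\item[$(\dagger)$] The map $z \mapsto y * z$ is an isomorphism from
		$\{ z \in \Sigma \cup \partial \Sigma : z \ge x \}$ onto the set of $y' \ge y$ in $A$
		such that no fresh node lies strictly between $y$ and $y'$.
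		For $z > x$, the node $y * z$ is fresh iff $z \in \partial \Sigma$.
	\end{enumerate}

	We check that $A \in \K$.
	The immediate successors of $x$ in $T$ all belong to $\Sigma \cup \partial \Sigma$,
	and $x$ has extensions in $\Sigma$ on all higher levels.
	So by $(\dagger)$, $y$ has at least two immediate successors and has extensions on all higher levels.
	A node of $A$ of height $\alpha$ is a concatenation of fewer than $\theta$ segments of
	nodes of $T \res (\alpha+1)$, so $|A_\alpha| < \kappa$.

	For completeness, let $y$ be the union of a nonempty chain in $A$ of size less than $\theta$
	with no largest element.
	Then $|N(y)| < \theta$, so $y \in A$ if Case 2 applies.
	If Case 1 applies, then $\pi(y_0) * y$ is the union of a chain in $T$ of size less than $\theta$.
	It therefore belongs to $T$, and again $y \in A$.

	For $y \in A \setminus N$, let $r(y)$ be the largest fresh predecessor of $y$.
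	The map $\pi$ embeds each fiber of $r$ into $T$.
	So $A$ has property $\Phi$ by Lemma 2.1.

	Finally, suppose towards a contradiction that $A_y \approx B$, and let $x := \pi(y)$.
	Let $\Sigma'$ consist of the initial segments of $y$ together with the nodes $y * z$,
	where $z \in \Sigma$ and $z \ge x$.
	By $(\dagger)$, the boundary of $\Sigma'$ in $A_y$ consists of the nodes $y * z$,
	where $z \in \partial \Sigma$ and $z > x$.
	For any such $z$ we have $T_z \approx B$, since $z \notin \Sigma$.
	We also have $A_{y * z} \approx B$, by Lemma 3.3(3) applied to $A_y$.
	Apply Lemma 2.2(2) to the trees $T_x$ and $A_y$ and the sets $\Sigma \cap T_x$ and $\Sigma'$,
	using the map which sends $x \res \xi$ to $y \res \xi$ and sends $z \ge x$ to $y * z$.
	We obtain
	$$
	T_x \approx A_y \approx B.
	$$
	This is impossible, since $x \in \Sigma$.
\end{proof}

\section{Counting Aronszajn Trees}

In this section we use the trees $A$ and $B$ of Theorem 3.4 to code stationary sets,
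and then derive the dichotomy.
Let $S := \{ \delta < \kappa : \cf(\delta) = \theta \}$.

\begin{thm}
	Suppose that some two members of $\K$ are not club isomorphic.
	Then there is a family $\langle V_E : E \subseteq S \rangle$ of members of $\K$ such that
	for all $E, F \subseteq S$:
	\begin{enumerate}
		\item $V_E \approx V_F$ iff $E \mathbin{\triangle} F$ is nonstationary;
		\item $V_E$ club embeds into $V_F$.
	\end{enumerate}
\end{thm}

\begin{proof}
	Let $B := H(T_0)$ for some $T_0 \in \K$.
	By assumption, some member of $\K$ is not club isomorphic to $B$.
	Fix $A$ as in Theorem 3.4.
	For each $\delta \in S$, fix $e_\delta$ as in Lemma 3.2(3) and a node $a_\delta \in A_\delta$.

	Suppose that $p$ is a sequence and $x$ is a node of a tree $X$ with $\h(x) = \h(p)$.
	To \emph{attach $X_x$ at $p$} means to add all sequences $p * x'$, where $x' \ge x$ in $X$.
	We call $p * x'$ a \emph{copy} of $x'$.
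	Let $\star$ be a symbol such that neither $\star$ nor any pair $(\star,a)$ occurs in the sequences of $B$.
	For $E \subseteq S$, let $W_E$ be obtained from $B$ by making the following attachments:
	\begin{enumerate}
		\item[(a)] for each $w \in B$, attach $B_b$ at $w^\frown \langle \star \rangle$,
		where $b$ is a fixed node of $B$ of height $\h(w)+1$;
		\item[(b)] for each $w \in B$ and each $a \in A$ of height $\h(w)+1$,
		attach $A_a$ at $w^\frown \langle (\star,a) \rangle$;
		\item[(c)] for each $\delta \in E$, attach $A_{a_\delta}$ at $e_\delta$.
	\end{enumerate}
	The points of attachment lie outside $B$ and have all of their proper initial segments in $B$,
	so they are pairwise incomparable.
	Fewer than $\kappa$ of them lie below any given level.
	Every chain of $W_E$ lies in $B$ or eventually lies in one attached cone.
	It follows that $W_E$ is a normal $\theta$-complete tree.
	It has property $\Phi$ by Lemma 2.1, where $N$ consists of the root and the points of attachment,
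	and $r$ sends every other node to its largest predecessor in $N$.

	Let $B^* := H(W_S)$.
	For trees $X$ and $Y$, write $X \oplus Y$ for the union of copies of $X$ and $Y$ which share only the root.
	Define
	$$
	V_E := W_E \oplus B^*.
	$$
	Then $V_E \in \K$, again by Lemma 2.1.
	Since $W_E \subseteq W_S$ and $W_S$ embeds into $B^*$, the tree $V_E$ embeds into $B^* \oplus B^*$.
	By Lemma 3.3, $B^* \oplus B^* \approx B^*$, and $B^*$ embeds into $V_F$.
	This proves (2).

	For the forward direction of (1) we define an invariant.
	Call a node $x$ of a tree $X$ \emph{$B$-free} if there is no $y \ge x$ with $X_y \approx B$.
	The set of $B$-free nodes is upwards closed.
	Let $I(X)$ be the set of limit ordinals $\delta$ such that $X_\delta$ contains a minimal $B$-free node.

	Suppose that $f : X \res C \to Y \res C$ is an isomorphism, where $C$ is a club.
	By Lemma 3.3(3), if $x \in X \res C$ is not $B$-free, then this is witnessed by a node of $X \res C$,
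	and the same holds for $Y$.
	So $x$ is $B$-free iff $f(x)$ is.
	A node whose height is a limit point of $C$ has a $B$-free predecessor iff it has one with height in $C$.
	Hence $I(X)$ and $I(Y)$ agree on the limit points of $C$.

	We claim that $I(V_E) = E$.
	In $W_E$, the nodes of the cones attached in (a) are not $B$-free, by Lemma 3.3(1).
	Neither are the nodes of $B$, since each of them lies below such a cone.
	The nodes of the cones attached in (b) and (c) are $B$-free by the choice of $A$.
	So the minimal $B$-free nodes of $W_E$ of limit height are exactly the nodes $e_\delta$ for $\delta \in E$.
	All cones of $B^*$ are club isomorphic to $B^*$.
	Therefore either none of the nonroot nodes in the second summand of $V_E$ is $B$-free or all of them are,
	and in both cases this summand contributes nothing to $I(V_E)$.
	This proves the claim, and with it the forward direction of (1).

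	Conversely, let $C$ be a club disjoint from $E \mathbin{\triangle} F$ which consists of $0$ and limit ordinals.
	It suffices to define an isomorphism $f : W_E \res C \to W_F \res C$.
	Let $f$ be the identity on $B$, on the cones attached in (a), and on the cones attached in (c) at levels in $C$.
	These parts are common to both trees.

	Every remaining cone is a cone of $A$ attached at a level strictly between two consecutive
	points $\delta < \delta'$ of $C$.
	For $w \in B_\delta$ and $a \in A_{\delta'}$, let $K_E(w,a)$ be the set of copies of $a$ in $W_E$
	which lie above $w$ and belong to cones attached strictly between $\delta$ and $\delta'$.
	Let $\nu$ be the number of $w' \ge w$ in $B$ of height less than $\delta'$.
	Then $\nu \ge |\delta' \setminus \delta| \ge \omega$.
	Clause (b) contributes exactly one element of $K_E(w,a)$ for each such $w'$, and clause (c)
	contributes at most $|\delta' \setminus \delta|$ elements.
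	So $|K_E(w,a)| = \nu = |K_F(w,a)|$.
	Choose a bijection $p \mapsto p'$ between these two sets, and let $f(p * a') := p' * a'$
	for all $a' \ge a$ in $A \res C$.
	The nodes $p$ and $p'$ have the same predecessors on levels in $C$, namely $w$ and its predecessors on those levels.
	So $f$ is an isomorphism.
\end{proof}

Observe that $V_E \res \alpha$ depends only on $E \cap \alpha$.
Thus the map $E \mapsto V_E$ is a continuous reduction of equality modulo the nonstationary ideal on $S$
to club isomorphism on $\K$.

\begin{thm}
	The following statements are equivalent:
	\begin{enumerate}
		\item any two members of $\K$ are club isomorphic;
		\item $\K$ has fewer than $2^\kappa$ members up to club isomorphism;
		\item for all $T, U \in \K$, there are $x \in T$ and $y \in U$ such that $T_x$ and $U_y$ are club isomorphic;
		\item any two members of $\K$ which club embed into each other are club isomorphic.
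	\end{enumerate}
	In particular, the number of members of $\K$ up to club isomorphism is $0$, $1$, or $2^\kappa$.
\end{thm}

\begin{proof}
	Clearly (1) implies the other statements.
	Assume that (1) fails.
	The trees $A$ and $B$ in the proof of Theorem 4.1 are a counterexample to (3),
	since every cone of $B$ is club isomorphic to $B$ and no cone of $A$ is.
	The trees $V_\emptyset$ and $V_S$ are a counterexample to (4).

	By Solovay's theorem \cite{S}, every stationary subset of $\kappa$ can be partitioned into $\kappa$ many stationary sets.
	Taking unions of the cells of such a partition of $S$, we get $2^\kappa$ many subsets of $S$,
	any two of which have stationary symmetric difference.
	So (2) fails by Theorem 4.1.
	The last assertion follows because there are at most $2^\kappa$ many trees of size $\kappa$ up to isomorphism.
\end{proof}

Normal special $\omega_1$-trees exist in \textsf{ZFC}, so the value $0$ does not occur at $\omega_1$.

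\begin{corollary}
	Each of the following classes of $\omega_1$-trees has either exactly one or exactly $2^{\omega_1}$ members
	up to club isomorphism:
	\begin{itemize}
		\item the normal Aronszajn trees;
		\item the normal Aronszajn trees with no Suslin subtree;
		\item the normal special trees.
	\end{itemize}
\end{corollary}

Both values are consistent for each class, by the results of \cite{AS} quoted in the introduction.
A normal Suslin tree is not club isomorphic to a special tree, so in any model with a Suslin tree
the first class has $2^{\omega_1}$ types.
The model of \cite{K2} therefore has $2^{\omega_1}$ types in the first class and one type in the other two.

Cones cannot be replaced by arbitrary uncountable downwards closed subtrees in Theorem 4.2(3).
Abraham-Shelah \cite{AS} constructed a model of \textsf{CH} in which any two Aronszajn trees have
club isomorphic subtrees, and in that model $2^\omega < 2^{\omega_1}$.

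At higher cardinals, the case $\theta = \mu$ and $\kappa = \mu^+$ of Theorem 4.2 shows that if $\mu^{<\mu} = \mu$,
then there is either one or $2^{\mu^+}$ many types of normal $\mu$-complete $\mu^+$-Aronszajn trees.
For $\mu = \omega_1$, the first alternative is the statement whose consistency is proved in \cite{K1}.
Without a completeness requirement, a mild arithmetic assumption decides the dichotomy.

\begin{corollary}
	Suppose that $\kappa > \omega_1$ is regular and $|\alpha|^\omega < \kappa$ for all $\alpha < \kappa$.
	If there is a normal $\kappa$-Aronszajn tree, then there are $2^\kappa$ many which are
	pairwise not club isomorphic.
\end{corollary}

\begin{proof}
	Let $T$ be such a tree.
	Let $B_0$ and $B_1$ be the trees $H(T)$ computed with $\theta = \omega$ and with $\theta = \omega_1$ respectively.
	By Lemma 3.2, both are normal $\kappa$-Aronszajn trees, and $B_1$ is $\omega_1$-complete.
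	Let $C$ be a club and let $\delta$ be a limit point of $C$ of cofinality $\omega$.
	The initial segments of the sequence $e_\delta$ of Lemma 3.2(3) give a countable chain in
	$B_0 \res C$ with no upper bound, whereas $B_1 \res C$ has no such chain.
	So $B_0 \not\approx B_1$, and we can apply Theorem 4.2 with $\theta = \omega$.
\end{proof}

Our methods do not settle two related questions.
The first is whether the value $1$ can occur for the class of all normal $\omega_2$-Aronszajn trees
when \textsf{CH} fails.
The second is whether the existence of two normal Aronszajn trees which are not club isomorphic
yields $2^{\omega_1}$ many trees, no two of which have club isomorphic cones.

\end{document}
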